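\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\LMlt}{\mathrm{LMlt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbl}[1]{\langle#1\rangle}
\newcommand{\iv}{^{-1}}

\title[Bol loops with simple left multiplication group]
{When is the left multiplication group of a Bol loop simple?}
\author{Claude}
\date{Autonomous unpublished manuscript}

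\begin{document}

\begin{abstract}
The left multiplication group of a loop is the group generated by its left
translations. We prove that the left multiplication group of a finite left
Bol loop is simple if and only if the loop is a simple group or a Paige
loop. This extends Liebeck's classification of finite simple Moufang loops
to loops satisfying only one of the two Bol identities. The proof uses the
classification of finite simple groups and a counting lemma, which also
shows that the order of any subgroup of a finite Bol loop divides the order
of the loop.
\end{abstract}

\maketitle

\section{Introduction}

A loop $Q$ is a (left) \emph{Bol loop} if
\[
x(y\cdot xz)=(x\cdot yx)z \tag{\textsc{Bol}}
\]
for all $x,y,z\in Q$. It is \emph{Moufang} if the mirror identity holds as
well, and a Bol loop with $(xy)\iv=x\iv y\iv$ is a \emph{Bruck loop}. Maps
act on the right. The translations $L_x:y\mapsto xy$ generate the \emph{left
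multiplication group} $\LMlt(Q)$, and together with the right translations
they generate $\Mlt(Q)$. If $\LMlt(Q)$ is simple, then so is $Q$ \cite{KK}.

The \emph{Paige loop} $M(q)$ consists of the split octonions of norm $1$ over
$\mathbb F_q$, modulo $\pm1$. Building on work of Doro \cite{Do}, Liebeck
\cite{Li} proved that these are the only nonassociative finite simple Moufang
loops. We have $\Mlt(M(q))=\PO_8^+(q)$ \cite{NV}, and in a Moufang loop
$\LMlt(Q)$ is normal in $\Mlt(Q)$. So every finite simple Moufang loop has a
simple left multiplication group.

Simple Bol loops are much more varied. Nagy \cite{N1,N2} found finite
non-Moufang ones of odd order, of exponent $2$, and with solvable left
multiplication group. Kiechle and Kinyon \cite{KK} found infinite ones whose
left multiplication group is simple. Our main result is that this last
phenomenon does not occur among finite loops.

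\begin{theorem}\label{main}
Let $Q$ be a finite Bol loop. Then $\LMlt(Q)$ is simple if and only if $Q$ is
a simple group or a Paige loop.
\end{theorem}

For Bruck loops, this follows from the structure theory of Aschbacher, Kinyon
and Phillips \cite{As,AKP}, as completed by Baumeister and Stein \cite{BS}.
We use their result. The general question was considered by Loginov
\cite{Lo}, who stated the conclusion for groups of Lie type. His argument is
about connected algebraic groups, and it reaches finite loops by treating the
finite group $\Mlt(Q)$ as a connected algebraic group. Such a group is
trivial, so the argument does not establish the finite case, and we make no
use of it.

Doro and Liebeck rely on a triality automorphism, which a Bol loop need not
have. All that remains is a normal set of involutions. In \S2 we derive
restrictions on this set, and in \S3 we exclude alternating and sporadic
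groups. Groups of Lie type in odd characteristic occupy \S4 and \S5, and
those in characteristic $2$ occupy \S6. Only orthogonal groups survive, and
we finish with them in \S7.

We end the introduction with some facts about an arbitrary finite Bol loop
$Q$, of order $n$. Write $n_\ell$ for the $\ell$-part of $n$. Let
$Q'=\{y'\mid y\in Q\}$ be a second copy of $Q$, and let $\sigma_x$ be the
involution of $Q\cup Q'$ that interchanges $y$ and $(xy)'$ for every $y$.
These are the Bol reflections of \cite{FN}. By (\textsc{Bol}),
$\sigma_x\sigma_y\sigma_x=\sigma_{x\cdot y\iv x}$. Thus
$\Lambda=\{\sigma_x\mid x\in Q\}$ is a normal subset of
$\Gamma=\sbl{\Lambda}$, and
\begin{equation}\label{sharp}
\text{for $y\in Q$ and $z'\in Q'$, exactly one $\lambda\in\Lambda$ maps $y$ to $z'$.}
\end{equation}
Let $G$ be the subgroup of index $2$ in $\Gamma$ preserving $Q$, and let $H$
be the stabilizer of $1$. Then $|G:H|=|\Lambda|=n$, and
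\begin{equation}\label{fact}
\Gamma\setminus G=H\Lambda,\quad\text{with unique factorization.}
\end{equation}
For $\Delta\subseteq\Lambda$, put
$\Delta^2=\{\lambda\mu\mid\lambda,\mu\in\Delta\}$. Part (ii) below is familiar
from \cite{As,BS}.

\begin{lemma}\label{count}
Let $Q$ be a finite Bol loop.
\begin{enumerate}
\item[(i)] A nonidentity element of $\Lambda^2$ has no fixed point. The order
of a subgroup contained in $\Lambda^2$ divides $n$.
\item[(ii)] If $g\in G$ has odd order and is inverted by some
$\lambda\in\Lambda$, then $\sbl g\subseteq\Lambda^2$.
\item[(iii)] If $\ell$ is a prime and $\Delta^2$ lies in an $\ell$-subgroup
of $G$, then $|\Delta|\le n_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{sharp}. In (ii), each $\lambda g^i$ is conjugate
to $\lambda$. In (iii), the $\ell$-subgroup has an orbit on $Q$ of length at
most $n_\ell$. For $y$ in this orbit and a fixed $\lambda\in\Delta$, the
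points $y\lambda\mu$ with $\mu\in\Delta$ are distinct.
\end{proof}

Kinyon, Phillips and Vojt\v{e}chovsk\'y \cite{KPV} used partitions into
cosets to show that certain subgroups of a Bol loop, such as the one
generated by the commutant when $3\nmid n$, have order dividing $n$. Part
(iii) needs no partition.

\begin{corollary}
If $S$ is a subgroup of a finite Bol loop $Q$, then $|S|$ divides $|Q|$.
\end{corollary}

\begin{proof}
By Sylow's theorem we may assume that $S$ is an $\ell$-group. Let
$\Delta=\{\sigma_x\mid x\in S\}$. The group $\sbl{\Delta^2}$ induces an
$\ell$-group on $S\cup S'$, and the kernel centralizes $\Delta$ by
\eqref{sharp}. So $\sbl{\Delta^2}$ is nilpotent. Its generators have all
their powers in $\Lambda^2$, so they are $\ell$-elements by (i). Now apply
(iii).
\end{proof}

\section{Structure of the set of reflections}

Suppose that $T=\LMlt(Q)$ is simple and that $Q$ is not a group. Then $T$ is
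not regular, so it is nonabelian. The actions on $Q$ and $Q'$ make $G$ a
subdirect product in $T\times T$. If $G=T\times T$, then $\sigma_1$
interchanges the factors and has $|T|$ conjugates. This gives $n\ge|T|$, a
contradiction. Hence $G\cong T$.

\emph{From now on}, $G$ is a nonabelian simple group.

\begin{lemma}\label{bruck}
No element of $\Gamma\setminus G$ normalizes $H$. In particular,
$\Gamma\le\Aut(G)$, and $\Lambda$ is a union of classes of outer involutions
lying in one coset of $G$.
\end{lemma}

\begin{proof}
Otherwise $H$ fixes a point of $Q'$, so by \eqref{sharp} it centralizes some
$\sigma\in\Lambda$. The elements of $\Lambda\sigma$ generate $G$ and are the
left translations $L^*_x$ of a Bol loop $(Q,*)$ with identity $1$.
Conjugating $L^*_yL^*_x\in HL^*_{x*y}$ by $\sigma$ gives
$x\iv*y\iv=(x*y)\iv$. By \cite[Theorem 1]{BS}, the left multiplication group
of a finite Bruck loop is the direct product of a group of odd order and a
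group $X$ with $F^*(X)=O_2(X)$. It is therefore not nonabelian simple.
\end{proof}

Call $\lambda\in\Lambda$ \emph{rigid} if, in every transitive $\Gamma$-set of
odd size, $C_\Gamma(\lambda)$ is transitive on the fixed points of $\lambda$.
The next proof counts the reflections in a Sylow $2$-subgroup, as is done for
Bruck loops in \cite{BS}.

\begin{lemma}\label{two}
Let $C_1,\dots,C_j$ be the classes contained in $\Lambda$.
\begin{enumerate}
\item[(i)] If $j=2$, then $|C_1|_2=|C_2|_2$.
\item[(ii)] If the $C_i$ all have the same size, then $j$ is a power of $2$
and every $\lambda\in\Lambda$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a Sylow $2$-subgroup of $\Gamma$. Every $S$-class in $C_i\cap S$
has at least $|C_i|_2$ elements, so Lemma \ref{count}(iii) gives
\[
\sum_i|C_i|_2\le|\Lambda\cap S|\le\Big(\sum_i|C_i|\Big)_2 .
\]
This proves (i). In (ii) equality must hold throughout, so $j=j_2$ and each
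$C_i\cap S$ is one $S$-class. By Sylow's theorem, $C_i\cap M$ is then one
$M$-class whenever $S\le M\le\Gamma$. This is equivalent to rigidity.
\end{proof}

Let $\Sigma=\sum_{\lambda\in\Lambda}\lambda$, a central element of
$\mathbb C\Gamma$. The following is a version of the character argument for
sharply transitive sets; compare \cite{ON}.

\begin{lemma}\label{spec}
Let $X$ be a $\Gamma$-set on which $G$ is transitive.
\begin{enumerate}
\item[(i)] If $\Sigma$ is invertible on $\mathbb CX$, then $H$ is transitive
on $X$.
\item[(ii)] If $H$ fixes a point of $X$, then $\Sigma$ annihilates the
nontrivial constituents of $\mathbb CX$. So the elements of $\Lambda$ have
one fixed point on average.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{fact}, $(\sum_{h\in H}h)\Sigma$ is the sum of all elements of
$\Gamma\setminus G$. Hence $\Sigma$ maps the characteristic function of each
$H$-orbit to a constant function. Both parts follow.
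\end{proof}

\begin{lemma}\label{all}
Suppose that $\Lambda$ contains every involution of $\Gamma\setminus G$, and
let $\lambda\in\Lambda$. Then any product of at most two involutions of
$C_G(\lambda)$ lies in $\Lambda^2$. If, in addition, $\Lambda$ is one class,
then $G$ has more than one class of involutions.
\end{lemma}

\begin{proof}
We have $t=\lambda\cdot\lambda t$ and $st=s\lambda\cdot\lambda t$. If
$\Lambda$ is one class, then $|H|=|C_G(\lambda)|$, which is even. By Lemma
\ref{count}(i), an involution of $H$ is not conjugate to one of
$C_G(\lambda)$.
\end{proof}

\section{Alternating and sporadic groups}

\begin{proposition}\label{alt}
$\Gamma$ is not a symmetric group $S_N$.
\end{proposition}

\begin{proof}
We show by induction on $N\ge5$ that \eqref{fact} has no solution with
$H\le A_N$ and $\Lambda$ a normal set of odd involutions. Note that Lemma
\ref{spec} uses only \eqref{fact}. For $N=5$ we have $|H|=6$, so $H$ contains
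a $3$-cycle, which lies in $\Lambda^2$. This contradicts unique
factorization.

Let $N\ge6$. If $H$ fixes a point, apply induction to $\Lambda\cap S_{N-1}$.
Suppose that $H$ fixes a set of size $k$, where $2\le k\le N-2$. The
permutation module on pairs embeds in the one on $k$-sets, and every
involution fixes at least two pairs. This contradicts Lemma \ref{spec}(ii).

Every involution also fixes at least two partitions into blocks of any given
size $a$, where $a\mid N$ and $1<a<N$. Indeed, one can assemble invariant
blocks from $2$-cycles and fixed points, or split $a$ of the $2$-cycles
between two interchanged blocks. By Lemma \ref{spec}(ii) again, $H$ is
primitive, and of course $H\ne A_N$.

For $N=6,7,8,11,12$, the largest prime $\ell\le N$ divides the size of every
class of odd involutions. It also divides the order of every primitive group,
which is impossible as $\ell^2\nmid N!$. For $N=9$ the class sizes are
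$36,1260$, so $|H|\in\{5040,144,140\}$. For $N=10$ they are $45,945,3150$, so
$|H|\in\{40320,1920,576\}$. No primitive subgroup of $A_N$ has these orders
\cite[Appendix B]{DM}.

For $N=13,14,15,16$, counting all odd involutions gives
$|H|>10^4$, $3\cdot10^4$, $10^5$, $4\cdot10^5$, respectively. The largest
primitive groups not containing $A_N$ have orders $5616$, $2184$, $20160$,
$322560$. For $N\ge17$ we get $|H|>8\cdot10^5\cdot3^{N-17}$. This is because
$g^2=1$ has $211799312$ solutions in $S_{17}$, and their number grows by a
factor of at most $1+\sqrt N$ from $S_{N-1}$ to $S_N$. But a primitive group
of degree $N\ge17$ not containing $A_N$ is $M_{23}$ or $M_{24}$, or has order
less than $2^N$ \cite{Ma}. All of these are too small.
\end{proof}

The other extensions of $A_6\cong\PSL_2(9)$ are covered in \S4 and \S5.

\begin{proposition}\label{spor}
$G$ is neither a sporadic group nor the Tits group.
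\end{proposition}

\begin{proof}
All data are from \cite{Atlas}. Twelve of these groups have outer
involutions, and seven have just one class of them. Among the seven, $J_3$,
$McL$ and $O'N$ have one class of involutions, contrary to Lemma \ref{all}.
For $M_{12}$, $J_2$, $He$, $HN$, the group $C_G(\lambda)$ is $2\times A_5$,
$\mathrm{PGL}_2(7)$, $3{\cdot}S_7$, $S_{10}$. It contains a product of two
involutions of order $5$, $7$, $3$, $7$, respectively, and this prime does
not divide $n$. So Lemmas \ref{all} and \ref{count} give a contradiction.

For the other five groups, the table lists the sizes of the classes of outer
involutions, and the indices of the maximal subgroups whose $G$-class is not
$\Gamma$-invariant.
\[
\begin{array}{l|l|l}
G&\text{class sizes}&\text{indices}\\ \hline
M_{22}&330,\ 1386&176\\
HS&1100,\ 23100&176,\ 5600\\
Suz&370656,\ 2358720&39916800\\
Fi_{22}&61776,\ 19459440,\ 22239360&14080,\ 17791488\\
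Fi_{24}'&306936,\ 5686767482760&\text{all greater than }10^{14}
\end{array}
\]
The only sum of two or more class sizes that divides $|G|$ is
$19459440+22239360$, and Lemma \ref{two}(i) excludes it. So $\Lambda$ is one
class. No listed index divides $n$, so $\Gamma$ acts on the conjugates of a
maximal subgroup of $G$ containing $H$. By Lemma \ref{spec}(ii), each
$\lambda\in\Lambda$ has exactly one fixed point there, and commuting elements
of $\Lambda$ share it. The commuting graph on $\Lambda$ is connected
\cite{BBHR,Ta}. Hence $\Gamma$ has a fixed point, which is absurd.
\end{proof}

\section{Class sizes in odd characteristic}

\emph{In this section and the next}, $G$ is of Lie type over $\mathbb F_q$,
of odd characteristic $p$. Let $\delta=\pm1$ satisfy $q\equiv\delta\pmod4$.
We use $\eps=1$ for linear and $\eps=-1$ for unitary groups, and similarly
for $E_6^\eps$. Here and later, $r_e$ is a primitive prime divisor of
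$q^e-1$. Zsigmondy's theorem provides one in every case where we use it.

We recall the outer involutions from \cite[\S4.5, Table 4.5.1, and
Proposition 4.9.1]{GLS}. If the coset $\Gamma\setminus G$ contains a field or
graph-field involution, then all its involutions are conjugate under
inner-diagonal automorphisms. This holds in characteristic $2$ as well.
Otherwise its involutions are \emph{algebraic}, that is, inner-diagonal or
graph automorphisms, and $G$ is classical, $E_6^\eps(q)$ or $E_7(q)$.

Lemma \ref{all} excludes $G_2(q)$ and ${}^3D_4(q)$, and also algebraic
involutions of $\PSL_2(q)$ and $\PSL_3^\eps(q)$. In each of these cases both
$G$ and $\Gamma\setminus G$ contain just one class of involutions.

For the remaining classical groups let $V$ be the natural module, of
dimension $d\ge4$, with $d\ge7$ in the orthogonal case. After applying
triality if necessary, an algebraic involution $\lambda$ has one of the
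following \emph{types}.
\begin{itemize}
\item[$t_k$:] An isometry (any linear map, if $V$ has no form) with square
$1$ and eigenspaces of dimensions $k\le d-k$.
\item[$s$:] A linear map with $\lambda^2=\nu$, a nonsquare. In the unitary
case it is an isometry, and $\nu$ is a nonsquare in the group of order $q+1$.
In the symplectic and orthogonal cases it is a similitude with multiplier
$\nu$, so $V$ is a symplectic or orthogonal space over
$\mathbb F_q[\lambda]=\mathbb F_{q^2}$.
\item[$h$:] A symplectic or orthogonal similitude with multiplier $\mu$ and
$\lambda^2=-\mu$. Here $V$ is a Hermitian space over the algebra
$\mathbb F_q[\lambda]$.
\item[$g$:] A graph automorphism of $\PSL_d^\eps(q)$. It is given by an
alternating or a symmetric form, on $V$ if $\eps=1$, and on an
$\mathbb F_q$-form of $V$ if $\eps=-1$. We count these as two types.
\end{itemize}
The involutions of a given type in $\Gamma\setminus G$ form at most two
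$G$-classes, of equal size. In Cases 1 and 6 below, each type forms one
class.

\begin{lemma}\label{levi}
Let $\lambda\in\Lambda$ normalize a parabolic subgroup with Levi factor $L$.
Then $|\lambda^G|_p\le n_p|L|_p$.
\end{lemma}

\begin{proof}
The unipotent radical $R$ has order $|G|_p/|L|_p$, and
$|C_R(\lambda)|\le|C_G(\lambda)|_p$. Apply Lemma \ref{count}(iii) to
$\Delta=\lambda^R$.
\end{proof}

For algebraic $\lambda$ we take the parabolic subgroup defined by a generic
cocharacter of a maximal split torus of the centralizer of $\lambda$. For the
types $t_k$ and $g$ of $\PSL_d^\eps(q)$ this gives $|L|_p\le q$. For the
orthogonal type $t_k$ it gives $|L|_p=q^{\lfloor\alpha\beta/2\rfloor}$, where
$\alpha,\beta\le2$ are the dimensions of the anisotropic kernels of the
eigenspaces. We combine this with a simple observation: if the types in
$\Lambda$ have class sizes with distinct $p$-parts, then $n_p$ is the least
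of these $p$-parts.

\begin{lemma}\label{herm}
An involution of type $h$ inverts an element of $G$ of order $r_4$. In the
orthogonal case it inverts elements of every odd prime order dividing
$q^4-1$.
\end{lemma}

\begin{proof}
A Hermitian space is determined by its dimension. So in the orthogonal case
$V$ contains an orthogonal sum $U\perp U\lambda$ with $U$ of dimension $4$
and minus type. Then $\lambda$ inverts $u\iv u^\lambda$ for all
$u\in\Omega(U)\cong\PSL_2(q^2)$. In the symplectic case $\lambda$ acts on a
nondegenerate $4$-space as an element of $\GL_2(q^2)$ of trace $0$, and
inverts a torus of order $q^2+1$ in $\SL_2(q^2)$.
\end{proof}

\begin{proposition}\label{equal}
All classes in $\Lambda$ have the same size.
\end{proposition}

\begin{proof}
We may assume that $\Lambda$ is algebraic. For $E_6^\eps(q)$ there are two
classes, with $p$-parts $q^{12}$ and $q^{20}$. For $E_7(q)$ there are two,
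with $p$-parts $q^{27}$ and $q^{35}$. For the larger class the centralizer
has type $C_4$ or $A_7^\pm$, and so has split rank at least $4$. Then
$|L|_p\le q^3$ or $q^6$, respectively, and by Lemma \ref{levi} the two
classes cannot both occur. Now let $G$ be classical, and suppose that
$\Lambda$ contains at least two types.

\emph{Case 1: inner-diagonal involutions of $\PSL_d^\eps(q)$.} Here $d$ is
even. Taking determinants, $t_k$ is outer exactly when $k$ is odd and
$(q-\eps)_2\le d_2$. If $s$ is outer too, then $(q-\eps)_2=d_2\ge4$, and so
$k<d/2$. Thus the $p$-parts $q^{k(d-k)}$ and $q^{d^2/4}$ of the types that
occur are distinct. The exponents for different odd $k$ differ by at least
$4$, so only one $t_k$ occurs. The $2$-parts of the two class sizes are
\[
\binom dk_2\le d\qquad\text{and}\qquad
\tfrac12(q-\eps)_2^{d/2}\ge2^{d-1},
\]
contrary to Lemma \ref{two}(i).

\emph{Case 2: the types $g$.} The $p$-parts are $q^{d(d-2)/4}$ and
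$q^{d^2/4}$. Their ratio exceeds $q$, contrary to Lemma \ref{levi}.

\emph{Case 3: nonsquare multiplier, $d=2m$.} This includes all symplectic
cases. The types are $s$ and $h$, and they share a coset only when $m$ is
even. Up to powers of $2$ and $p$, the class sizes are
\[
\prod_{i<m,\ i\text{ odd}}(q^{2i}-1)\qquad\text{and}\qquad
\prod_{i=1}^{m'}\big(q^i+(-\delta)^i\big),
\]
where $m'=m$ for symplectic groups and $m'=m-1$ for orthogonal groups. Only
the second is divisible by $r_4$. So $r_4\nmid n$, contrary to Lemmas
\ref{herm} and \ref{count}.

In the remaining cases $G$ is orthogonal and $\Lambda$ consists of
isometries. A class of type $t_k$ has $p$-part $q^{\lfloor k(d-k)/2\rfloor}$.
As it is outer, each eigenspace of even dimension has nonsquare discriminant.

\emph{Case 4: $d=2m+1$.} Here $|L|_p\le q$, so the types are $t_{m-1}$ and
$t_m$, and $n_p=q^{(m-1)(m+2)/2}$. Let $W$ be a nondegenerate hyperplane of
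nonsquare discriminant. Every unipotent element of $\Omega(W)$ is inverted by
an involutory isometry $t$ of $W$ with two eigenspaces of dimension $m$. To
get $t$, alternate signs along the Jordan chains of the Cayley transform of
the element. The chains of odd length are even in number, so the signs can be
balanced.

One of the two extensions of $t$ to $V$ is outer, and so lies in $\Lambda$.
By Lemma \ref{count}, $q^{m(m-1)}=|\Omega(W)|_p$ divides $n$. This is
impossible for $m\ge3$.

\emph{Case 5: $d=2m$, and only types $t_k$ occur.} The values of $k$ have the
same parity. If they are odd, then $|L|_p=1$, a contradiction. So they are
even and $|L|_p\le q^2$. This forces the types to be $t_{m-2}$ and $t_m$,
with both eigenspaces of $t_m$ of minus type. Then $r_m$ divides the size of
the first class and not that of the second, so $r_m\nmid n$.

But an element of order $r_m$ in $\Omega_m^-(q)$ is inverted by an involution
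with eigenspaces of dimension $m/2$. We can extend this involution to one of
type $t_m$ whose eigenspaces have nonsquare discriminant, contrary to Lemma
\ref{count}.

\emph{Case 6: $d=2m$, and type $h$ occurs with $\mu=1$.} Such an involution
has spinor norm $2^m$. So $m$ is odd and $2$ is a nonsquare, whence
$(q-\delta)_2=4$. Put $x=\delta q$ and $P_c=\prod_{i=1}^{c-1}(1-x^{2i})$. The
class $C$ of type $h$ and the class $C_a$ of type $t_{2a}$, with $a+b=m$,
have sizes
\[
|C|=\pm x^{m(m-1)/2}\prod_{i=1}^{m-1}(1+x^i),\qquad
|C_a|=\pm\frac{x^{2ab}(1-x^m)P_m}{2(1+x^a)(1+x^b)P_aP_b}.
\]
Suppose that several $C_a$ occur, and take $a$ least. The exponents $2ab$
differ by at least $4$. So $q^2|C_a|_p$ divides $n$, by Lemma \ref{levi}, and
hence divides $|C|+|C_a|$. This forces $2ab=m(m-1)/2$, so $(b-a)^2=m$ and
$a\ge3$. The $p'$-parts of $|C|$ and $|C_a|$ are then $\pm(1+x)$ and $\pm1/2$
modulo $q^2$. Thus $q^2$ divides $1+2x$ or $3+2x$. This is false, since
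$x=-3$ when $q=3$.

Therefore $\Lambda=C\cup C_a$, and Lemma \ref{two}(i) gives
\[
2^{m-1}=4(m-1)_2\binom{m-2}{a-1}_2\le4(m-1)(m-2).
\]
The inequality fails for $m\ge9$ and the equality fails for $m=7$. So $m=5$,
and
\begin{align*}
|C_1|&=\tfrac12x^8(1-x)(1+x^2)(1-x^5),\\
|C_2|&=\tfrac12x^{12}(1-x^3)(1+x^4)(1-x^5).
\end{align*}
Let $r=r_4$ if $a=2$. If $a=1$ and $q>3$, let $r$ be an odd prime divisor of
$1+x$. Then $r$ divides $|C|$ but not $|C_a|$, contrary to Lemmas \ref{herm}
and \ref{count}. Finally, if $a=1$ and $q=3$, then
$n=2^5\cdot3^8\cdot5\cdot7\cdot347$, which does not divide $|G|$.
\end{proof}

\section{Rigid involutions in odd characteristic}

By Proposition \ref{equal} and Lemma \ref{two}, every $\lambda\in\Lambda$ is
rigid.

\begin{lemma}\label{field}
The involutions in $\Lambda$ are algebraic.
\end{lemma}

\begin{proof}
Otherwise, since $G_2(q)$ and ${}^3D_4(q)$ have been excluded, $G$ is
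untwisted and $q$ is a square. Moreover, $\lambda$ is induced by a Steinberg
endomorphism $F_0$ whose square $F$ defines $G$. Up to a power of $q$, the
number of $F$-split maximal tori is $\prod_i(q^{d_i}-1)/(d_i(q-1))$, where
the $d_i$ are the degrees of the Weyl group. This number is odd because
$q\equiv1\pmod4$, and $G$ is transitive on these tori.

A maximally $F_0$-split torus and its twist by the reflection in the highest
root are both $F_0$-stable and $F$-split. Their $F_0$-split ranks differ, so
$\lambda$ is not rigid.
\end{proof}

Let $V$ be a classical space and $b\in\{2,4\}$. A \emph{$b$-block} is a
subspace of dimension $b$ that is nondegenerate if $V$ has a form, and has
square discriminant if $V$ is orthogonal. A \emph{$b$-frame} is a direct
decomposition of $V$, orthogonal if there is a form, into an unordered set of
$b$-blocks and a remainder containing no $b$-block.

The isometry group is transitive on $b$-frames. Its Sylow $2$-subgroups fix a
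$2$-frame \cite{CF}, and they permute its blocks preserving a maximal
matching. So the number of $b$-frames is odd for both values of $b$. The
simple group is transitive on them too. Graph automorphisms act on frames; in
the linear case, each summand is sent to the annihilator of the sum of the
others.

\begin{lemma}\label{frames}
Let $\lambda$ be an algebraic involution of a classical group as in \S4. If
the group is orthogonal, $\lambda$ may be inner. Then $\lambda$ fixes two
$b$-frames that are inequivalent under its centralizer, unless
\begin{enumerate}
\item[(i)] $\lambda$ has type $t_1$, with $d\not\equiv2\pmod4$ in the
orthogonal case, or
\item[(ii)] $\lambda$ has type $s$ and the group is $\PSp_4(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a $b$-block $U$, form the space $W=U\perp U\lambda$, with an involution
of the given type interchanging the summands. For type $g$ with $\eps=1$,
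this means $U\oplus U^*$ with its hyperbolic form. Suppose that $W$ is a
summand of $V$ with a $\lambda$-invariant complement, and that $W$ is also a
sum of two invariant $b$-blocks. The complement has an odd number of
$b$-frames, so it has an invariant one. We obtain two invariant frames of $V$
on whose blocks $\lambda$ has different cycle types.

This construction works with $b=2$ in the following cases.
\begin{itemize}
\item Type $t_k$ with $k\ge3$. The invariant blocks are the two eigenspaces
in $W$. An orthogonal space of dimension at least $3$ contains a $2$-block.
\item Type $s$ linear or unitary, and type $h$ symplectic. The module is
determined by its dimension and is a sum of invariant $2$-blocks.
\item Type $s$ orthogonal, with $d\ge6$. Over $\mathbb F_{q^2}$, the space
$W$ is a plane of square discriminant, so it embeds in $V$. It is the sum of
two lines of nonsquare norm, and these are $2$-blocks over $\mathbb F_q$.
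\item Type $g$. Here $W$ is a nondegenerate $4$-space, so it is a sum of two
nondegenerate planes. It embeds in $V$ unless $d=4$ and the form is
symmetric. In that case $\lambda$ has type $t_3$ or $s$ on the natural module
of $\PO_6^\eps(q)\cong\PSL_4^\eps(q)$, and we use frames of that module.
\end{itemize}
It works with $b=4$ for type $s$ symplectic with $d\ge8$, and for type $h$
orthogonal. In both cases the module is determined by its dimension, and in
dimension $8$ it is a sum of two invariant $4$-blocks.

It remains to consider the orthogonal types $t_2$ and $t_1$. For $t_2$, let
$u_1,u_2$ be an orthogonal basis of the smaller eigenspace $E$. In $E^\perp$
choose orthogonal vectors $w_1,w_2$ with the same norms as $u_1,u_2$, and a
$2$-block $B_3$ orthogonal to both. Put $B_i=\sbl{u_i,w_i}$ for $i=1,2$. Each
of $B_1+B_2$ and $B_1+B_3$ belongs to an invariant $4$-frame, and only the
first frame has a member containing $E$.

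For $t_1$ with $d\equiv2\pmod4$, the remainder of a $4$-frame is a
nondegenerate plane, and so represents all nonzero values. The vector of the
reflection can therefore be placed either in the remainder or in a block.
\end{proof}

\begin{proposition}\label{odd}
$G$ is an orthogonal group of dimension $d\ge7$, and $\Lambda$ consists of
reflections of $V$.
\end{proposition}

\begin{proof}
In $E_6^\eps(q)$, the Levi subgroups of type $D_5^\eps$ form a class of odd
size. In $E_7(q)$, so do the subgroups of type $D_6$ centralizing a long root
subgroup $\SL_2(q)$. So $\lambda$ normalizes such a subgroup $K$. For
$E_6^\eps(q)$ it induces a graph automorphism on $K$, whose natural module
has dimension $10$. For $E_7(q)$ it induces an inner-diagonal automorphism.
This is nontrivial, because the centralizer of $K$ in the adjoint group is
$\SL_2(q)\le G$. In both cases Lemma \ref{frames} applies to $K$. The pairs
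consisting of a conjugate of $K$ and a $b$-frame of its natural module form a
transitive $\Gamma$-set of odd size, so $\lambda$ is not rigid.

Thus $G$ is classical, and (i) or (ii) of Lemma \ref{frames} holds. In case
(ii), $|H|=q^2(q^4-1)$. The subgroups of this order are the groups
$\PSp_2(q^2).2$, and they form one class \cite[Tables 8.12, 8.13]{BHR}. This
contradicts Lemma \ref{bruck}.

Finally, let $G=\PSL_d^\eps(q)$ with $d$ even, and let $\Lambda$ be the class
$t_1$. Let $X$ be the set of points of $V$, or of isotropic points if
$\eps=-1$. If $\eps=1$, then $\mathbb CX$ has one nontrivial constituent, and
$\lambda$ has positive trace on it. If $\eps=-1$, then $\Sigma$ acts as
$aI+(q-1)A$, where $a=q^{d-1}(q^{d-2}-1)/(q+1)$ and $A$ is the adjacency
matrix of non-perpendicularity. The least eigenvalue of $A$ is $-q^{d-2}$.

In both cases $\Sigma$ is invertible, so $|X|$ divides $|H|=|C_G(\lambda)|$.
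But a prime modulo which $\eps q$ has order $d$ divides $|X|$, and does not
divide $|\GL_{d-1}^\eps(q)|$.
\end{proof}

\section{Characteristic two}

\emph{Throughout this section}, $G$ is of Lie type over $\mathbb F_q$ with
$q$ even. There are no outer inner-diagonal involutions.

\begin{lemma}\label{field2}
$\Lambda$ contains no field or graph-field automorphism.
\end{lemma}

\begin{proof}
Suppose it does. Let $\mathbf G$ be the simply connected algebraic group, let
the Steinberg endomorphism $F_0$ induce $\lambda$, and put $F=F_0^2$. The
number of classes in $\Lambda$ is a power of $2$ by Lemma \ref{two}. So the
odd part of $n$ divides the odd part $D$ of $|\mathbf G^F:\mathbf G^{F_0}|$.

If $t\in\mathbf G^{F_0}$ is an involution, Lang's theorem shows that
$\lambda t$ is $G$-conjugate to $\lambda$. By Lemma \ref{count},
\begin{equation}\label{real}
\text{if $\mathbf G^{F_0}$ has a dihedral subgroup of order $2k$, $k$ odd, then $k\mid D$.}
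\end{equation}
If $\mathbf G^{F_0}$ is ${}^2B_2(q)$ or ${}^2F_4(q)$, we may take $k=5$. But
$D$ is $(q+1)(q^2-1)$ or $(q+1)(q^3-1)(q^4+1)(q^6-1)$, which is prime to $5$.
In all other cases $q=r^2$ and $\mathbf G^{F_0}$ contains $\SL_2(r)$. So both
$r-1$ and $r+1$ divide $D$.

For ${}^3D_4$ we have $D=(r^2+1)(r^6+1)(r^8-r^4+1)$. For graph-field
automorphisms of types $A$ and $E_6$ we have
$D=\prod_i(r^{d_i}+(-1)^{d_i})$. These numbers are prime to $r+1$.

For graph-field automorphisms of type $D_m$,
$D=(r^m-1)\prod_{i=1}^{m-1}(r^{2i}+1)$. This is prime to $r+1$ if $m$ is odd.
If $m$ is even, it is not divisible by $r^{m-1}-1$. That contradicts
\eqref{real}, since $\SL_2(r^{m-1})\le\Sp_{2m-2}(r)\le\Omega_{2m}^-(r)$.

For field automorphisms of untwisted groups, $D=\prod_i(r^{d_i}+1)$ is prime
to $r-1$, so $r=2$. Then $\lambda$ inverts a split torus of order $3^l$ in
$\mathbf G^F$, where $l$ is the rank. Passing to $G$ divides both the order
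of this torus and the class size by $|Z(\mathbf G^F)|$. Hence $3^l$ divides
$D_3=\prod_{d_i\text{ odd}}3(d_i)_3$, which happens only for type $A_2$.

So $G=\PSL_3(4)$. Its involutions are all conjugate, and hence all lie in
$\Lambda^2$. But $|H|$ is $168$ or $84$, a contradiction.
\end{proof}

\begin{proposition}\label{even}
$G=\Omega_{2m}^\pm(q)$ with $m\ge4$, and up to triality
$\Gamma=\mathrm O_{2m}^\pm(q)$.
\end{proposition}

\begin{proof}
We must exclude graph automorphisms of $\PSL_d^\eps(q)$, $d\ge3$, and of
$E_6^\eps(q)$. By \cite[\S19]{AS}, the coset contains a class
$C_1=\lambda_1^G$ with centralizer $K=\Sp_{2\lfloor d/2\rfloor}(q)$ or
$F_4(q)$. For odd $d$ there is no other class of involutions. Otherwise there
is exactly one more, $C_2=(\lambda_1t)^G$, where $t$ is a long root element
of $K$, and $C_G(\lambda_1t)=C_K(t)$.

Suppose that $\Lambda=C_2$. The long root subgroups of $G$ are odd in number.
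The one containing $t$ is normalized by $C_\Gamma(\lambda_1t)$, while
$\lambda_1t$ also centralizes other long root subgroups of $K$. This
contradicts rigidity. So $C_1\subseteq\Lambda$.

The odd part of $|C_1|$ divides $\prod_{d_i\text{ odd}}(q^{d_i}-\eps)$.
Counting long root elements of $K$ shows that $n/|C_1|$ is $1$, $q^d$ or
$q^4(q^{12}+q^8-1)$. Hence $n$ is prime to $q+\eps$. Now $\lambda_1$
interchanges two commuting subgroups $\SL_2(q)$, or induces a field
automorphism on a subgroup $\SL_2(q^2)$. In either case the fixed subgroup
$J\cong\SL_2(q)$ has elements of order $q\pm1$ inverted by conjugates of
$\lambda_1$. So $q=2$ and $\eps=-1$, and then $5\nmid n$.

The group $\PSL_4^-(2)\cong\PSp_4(3)$ has already been excluded. In the other
cases $K$ contains $\Sp_4(2)$, and so a dihedral group of order $10$. By
Lemma \ref{all}, $\Lambda$ omits an involution of the coset. Thus
$\Lambda=C_1$, and $d$ is even in the unitary case. If $d\ge8$, then
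$\lambda_1$ interchanges two orthogonal nondegenerate $4$-spaces and inverts
an element of order $5$, a contradiction.

This leaves $\PSL_6^-(2)$ and ${}^2E_6(2)$, with $|H|=|K|$. In these groups
every subgroup of order $|K|$ is the image of $K$ under an inner-diagonal
automorphism \cite{Atlas,Wi}. Such automorphisms preserve semisimple classes.
So $H$ contains a conjugate of an element of order $3$ of $J$, contrary to
Lemma \ref{count}.
\end{proof}

\section{Orthogonal groups and Paige loops}

We have now shown that $G=\PO(V)$, where $V$ is an orthogonal space of
dimension $d\ge7$. If $q$ is odd, $\Lambda$ consists of reflections. If $q$
is even, then $d=2m$ and $\Lambda$ is a union of classes $b_l$ with $l\le m$
odd \cite[\S8]{AS}. An element of $b_l$ is the product of the reflections in
$l$ independent, pairwise orthogonal vectors $w_1,\dots,w_l$ of norm $1$. Let
$X$ be the set of singular points of $V$.

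\begin{lemma}\label{trans}
$H$ is transitive on $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{spec}, it is enough to show that $\Sigma$ is invertible on
$\mathbb CX$. The action of $G$ has rank $3$. Let $A$ be the adjacency matrix
of non-perpendicularity.

If $q$ is odd, then $\Sigma$ acts as $aI+cA$. Here $0\le c<q$, and the number
$a$ of reflections in $\Lambda$ fixing a singular point is at least
$q^{d-3}$. The eigenvalues of $A$ are at least $-q^{d/2-1}$, so those of
$\Sigma$ are positive.

Let $q$ be even and let $V$ have type $\eta=\pm1$. The eigenvalues of $A$ are
$q^{2m-2}$, $-\eta q^{m-1}$ and $\eta q^{m-2}$, on constituents with
characters $1$, $\chi_1$ and $\chi_2$. Take $\lambda\in b_l$ and put
$w=\sum w_i$. This vector is nonsingular, and $(v,v\lambda)=(v,w)^2$. So the
trace of $\lambda A$ is the number $q^{2m-2}+\eta q^{m-1}$ of singular points
outside $w^\perp$. Also, $\lambda$ fixes $f=(q^{2m-l-1}-1)/(q-1)$ singular
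points. Therefore
\[
\chi_2(\lambda)-q\chi_1(\lambda)=q,\qquad
\chi_1(\lambda)+\chi_2(\lambda)=f-1.
\]
As $f>q+1$, both character values are positive, for every $l$. So $\Sigma$
acts on each constituent as a positive scalar.
\end{proof}

\begin{lemma}\label{eight}
$G=\PO_8^+(q)$, and $\Lambda$ is one class of reflections.
\end{lemma}

\begin{proof}
Suppose that $d=2m$ and $V$ has minus type. Then $r_{2m}$ divides $|X|$, and
so divides $|H|$. But each $C_G(\lambda)$ fixes a nonsingular point, and so
has order prime to $r_{2m}$. Hence the full $r_{2m}$-part of $|G|$ divides
$n$, a contradiction.

Suppose next that $d\ne8$. By the classification of maximal factorizations
\cite[Theorem A]{LPS}, there are two possibilities for a maximal subgroup of
$G$ transitive on $X$. It is $G_2(q)$, with $d=7$, or it is the stabilizer of
a unitary structure on $V$, with $d=2m$ and $m$ even. In the first case the
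index $q^3(q^4-1)/2$ exceeds the number $q^6$ of reflections.

In the second case $m\ge6$, and $|H|$ is divisible by $r_{2m-2}$ but not by
$r_{m-1}$. For $l\ge3$, the centralizer of an element of $b_l$ fixes a
totally singular subspace of dimension $l-1$, where $2\le l-1\le m-2$. So its
order is prime to both $r_{2m-2}$ and $r_{m-1}$. As in the first paragraph,
the prime $r_{2m-2}$ shows that $\Lambda$ contains reflections. The number of
these is prime to $r_{m-1}$, so $r_{m-1}\nmid n$. But then $r_{m-1}$ divides
$|H|$, a contradiction.

So $G=\PO_8^+(q)$. If $q$ is odd, the two classes of reflections lie in
different cosets of $G$, and we are done. Let $q$ be even. An element
$\lambda\in b_3$ fixes singular points both inside and outside $[V,\lambda]$.
Since $|X|$ is odd, $\lambda$ is not rigid, and so $\Lambda\ne b_3$. If
$\Lambda=b_1\cup b_3$, then
\[
n=q^3(q^4-1)\big(1+(q^2+1)(q^6-1)\big)
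\]
is not divisible by $(q+1)^2$. But $\lambda$ inverts a group of order
$(q+1)^3$ acting on three orthogonal anisotropic planes, contrary to Lemma
\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in \S1 that simple groups and Paige loops have simple left
multiplication groups. Conversely, let $\LMlt(Q)$ be simple, with $Q$ not a
group. By the classification of finite simple groups and Propositions
\ref{alt}, \ref{spor}, \ref{odd} and \ref{even}, Lemma \ref{eight} applies.
So $G=\PO_8^+(q)$ and $n=q^3(q^4-1)/\gcd(2,q-1)$.

By \cite{Kl}, the only maximal subgroups of $G$ of index dividing $n$ are the
stabilizers $\Omega_7(q)$ of nonsingular points and their images under
triality. These have index $n$, so $H$ is one of them. By Lemma \ref{trans},
$H$ does not fix a nonsingular point of $V$.

The diagonal and graph automorphisms generate a subgroup $S_4$ of
$\mathrm{Out}(G)$ if $q$ is odd, and $S_3$ if $q$ is even. Its transpositions
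correspond bijectively to the classes of reflections and their triality
images. By taking centralizers, they also correspond to the classes of the
subgroups $\Omega_7(q)$. The transpositions belonging to $\Lambda$ and to $H$
do not commute, and all such ordered pairs are conjugate. So
$(\Gamma,\Lambda,H)$ is unique up to $\Aut(G)$.

This triple determines $Q$ up to isotopy, because $Q\cup Q'$ is the coset
space of $H$ in $\Gamma$ and \eqref{sharp} recovers the multiplication table.
The Paige loop $M(q)$ satisfies our hypotheses with the same group $G$, so
$Q$ is isotopic to $M(q)$. Isotopes of Moufang loops are Moufang. Hence $Q$
is a nonassociative simple Moufang loop of order $|M(q)|$, and $Q\cong M(q)$
by \cite{Li}.
\end{proof}

Finiteness cannot be dropped from Theorem \ref{main}, by \cite{KK}. Nor can
``simple'' be weakened to ``a direct product of simple groups''.

\begin{example}
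Nagy's construction \cite{N1}, applied to the exact factorization
$A_5=A_4\mathbb Z_5$, gives a simple non-Moufang Bol loop of order $60$ whose
left multiplication group is $A_5\times A_5$.
\end{example}

Our arguments use the fact that $\Lambda$ lies in a single coset of a simple
group, and they leave the following question open.

\begin{problem}
Is every finite simple Bol loop with almost simple left multiplication group
a Moufang loop?
\end{problem}

\end{document}
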